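\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\SSS}{\mathbb S}
\newcommand{\HHH}{\mathbb H}
\newcommand{\dd}{\mathrm d}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Constant Gaussian curvature tori]{Pseudospherical tori in three-dimensional space forms via loop groups}
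\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there are closed pseudospherical fronts in Euclidean $3$-space, and that every pseudospherical front over a coordinate rectangle is a smooth limit of pieces of real analytic tori. The same holds in the $3$-sphere for every Gauss curvature $K<1$ with $K\neq0$, and in hyperbolic $3$-space for every $K<-1$. The proof approximates an arbitrary loop group frame by frames of finite type, and then solves the period problem by adding small handles to the spectral curve.
\end{abstract}

\maketitle

\section*{Introduction}

Isometric immersions between space forms are best known for their nonexistence theorems. Hilbert \cite{Hilbert} showed that the hyperbolic plane has no isometric immersion into $\EE^3$. More generally, a space form of dimension three and curvature $\bar K$ contains no complete surface of constant curvature $K<\bar K$ with $K\neq0$; see \cite{Spivak}. The excluded value is a real exception, since $\SSS^3$ contains many flat tori \cite{Kitagawa}.

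The obstruction is the appearance of singular curves. Such a surface is governed by the sine-Gordon equation, whose solutions extend to the whole plane, and it continues through these curves as a \emph{front}. Fronts are therefore the natural global objects of the theory \cite{Brander}. Brander, Inoguchi and Kobayashi \cite{BIK} showed that the non-flat fronts with constant $K<1$ in $\SSS^3$ come from the same loop group frames as the pseudospherical fronts in $\EE^3$.

The first global question about these fronts is whether they can close up. For surfaces of constant mean curvature, the elliptic counterpart, it was answered by Wente \cite{Wente}, and the tori were then described by spectral curves \cite{PS,Hitchin,Bobenko}. For pseudospherical fronts, Melko and Sterling \cite{MS} developed the theory of finite type and studied it numerically. Many cylinders are known \cite{Pinkall,MN}, and there is a discrete theory \cite{BP}. We know of no example in the literature of a smooth closed front of this kind in $\EE^3$ or $\HHH^3$. The difficulty is that, besides rationality conditions, two translations must vanish.

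We show that closed fronts exist, and that they are subject to no local restriction. The term $K$-front is defined in Section \ref{sc:prelim}.

\begin{theorem}\label{thm:main}
Let $M^3$ be $\EE^3$, $\SSS^3$ or $\HHH^3$, with curvature $\bar K$, and let $K<\bar K$, $K\neq0$. Let $f:\Omega\to M^3$ be a smooth $K$-front on a closed rectangle $\Omega\subset\R^2$. Then there are lattices $\Lambda_k\subset\R^2$ and real analytic $K$-fronts
$$
f_k:\R^2/\Lambda_k\longrightarrow M^3
$$
whose lifts to $\R^2$ converge to $f$ in $C^\infty(\Omega)$. In particular, closed $K$-fronts exist.
\end{theorem}

If $f$ has a regular point, then so has $f_k$ for large $k$. It is then an immersion of constant curvature $K$ outside a proper analytic subset of the torus.

\subsection{Outline of this article}
Section \ref{sc:prelim} recalls the frames and their projections to the three space forms. In Section \ref{sc:finite} we approximate any frame by frames of finite type whose spectral curves belong to one connected family. Section \ref{sc:closing} states the closing conditions and shows that they can be solved near certain curves, which we call balanced. In Section \ref{sc:limit} we find balanced curves near a singular curve whose normalization is any given generic curve. Theorem \ref{thm:main} is proved in Section \ref{sc:proof}.

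\subsection{Examples}
The theorem applies to any rectangle in the pseudosphere, in Amsler's surface, or in the analogues of these in $\SSS^3$ drawn in \cite{BIK}. The rectangle may meet the singular set. From the pseudosphere we obtain tori in $\EE^3$ whose regular parts contain arbitrarily large hyperbolic discs (Corollary \ref{cor:discs}). A single torus can also follow finitely many given fronts, placed anywhere in space (Corollary \ref{cor:several}).

\subsection{Comparison with other methods}
The generalized d'Alembert method of \cite{BIK} produces all fronts from two functions of one variable, but these functions do not show whether a front closes. We use them only as a first step. They are encoded by a version of Simon's $A$-function \cite{Simon}, and then replaced by polynomial data. For a periodic approximation theorem for the nonlinear Schr\"odinger equation, see \cite{Grinevich}.

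Several tools come from the theory of constant mean curvature tori. The proof of Lemma \ref{lem:period} is the usual argument with the Symes formula; compare \cite{BuP}. Small handles were added to spectral curves in \cite{EKT,Jaggy,CS1}. Proposition \ref{prop:balanced} adapts the Whitham deformations of Grinevich and Schmidt \cite{GS}, as used by Carberry and Schmidt \cite{CS1,CS2}. In \cite{CS2} the spectral curves of constant mean curvature tori in $\EE^3$ are shown to lie in the locus where two differentials have a common zero.

Such a common zero is needed here as well, and it cannot be expected near a given curve of fixed genus. We create it by raising the genus. Two small handles are added in the configuration that belongs to Euler's figure-eight elastica, a curve which also occurs in Abresch's description of the Wente tori \cite{Abresch}. For $\HHH^3$ a second degeneration is required.

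\section{Preliminaries}\label{sc:prelim}

\subsection{Admissible frames}
Let $e_1,e_2,e_3$ be a basis of $\mathfrak{su}(2)$ with $e_j^2=-1$ and $e_1e_2=e_3$. It is orthonormal for $\langle X,Y\rangle=-\frac12\operatorname{tr}XY$, which we extend complex bilinearly. Put $\mathfrak p=\operatorname{span}(e_1,e_2)$ and $\mathfrak k=\R e_3$. For a smooth real function $\phi(u,v)$, set
\begin{equation}\label{eq:UV}
\xi=\cos\phi\,e_1+\sin\phi\,e_2,\qquad
U=\tfrac12(\lambda e_1-\phi_ue_3),\qquad V=-\tfrac12\lambda^{-1}\xi .
\end{equation}
The equation $F^{-1}\dd F=U\dd u+V\dd v$ is integrable for all $\lambda\in\C^*$ if and only if
$$
\phi_{uv}=\sin\phi .
$$
The solution with $F(0,0)=1$ is an admissible frame in the sense of \cite{BIK}. It is holomorphic in $\lambda\in\C^*$, and $F(\lambda)^*=F(\bar\lambda)^{-1}$. We write $\zeta=\lambda^2$ throughout.

On a rectangle $[0,L]\times[0,L']$, the function $\phi$ is determined by its Goursat data $\phi(0,0)$, $\phi_u(\cdot,0)$ and $\phi_v(0,\cdot)$. These can be prescribed freely, so $\phi$ extends to a solution on $\R^2$. By Gronwall's inequality, $\phi$ and $F$ depend continuously on the data in the $C^\infty$ topology.

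\subsection{Fronts in the three space forms}
Identify $\EE^3$ with $\mathfrak{su}(2)$, $\SSS^3$ with $SU(2)$, and $\HHH^3$ with the positive Hermitian matrices of determinant one. Fix $\mu\in\R\setminus\{0,\pm1\}$ and $\lambda_0=e^{i\delta}$ with $0<\delta<\pi/2$, and put $\zeta_0=\lambda_0^2$. We define a map $f$, a unit normal $n$, a number $\rho$ and a real polynomial $D(\zeta)$ as follows:
$$
\begin{array}{c|c|c|c|c}
 & f & n & \rho & D\\ \hline
\EE^3 & 2(\partial_\lambda F)F^{-1}|_{\lambda=1} & F(1)e_3F(1)^{-1} & 1 & (\zeta-1)^2\\[2pt]
\SSS^3 & F(\mu)F(1)^{-1} & F(\mu)e_3F(1)^{-1} & \frac{\mu+1}{\mu-1} & (\zeta-1)(\zeta-\mu^2)\\[2pt]
\HHH^3 & F(\lambda_0)F(\lambda_0)^* & F(\lambda_0)ie_3F(\lambda_0)^* & \cot\delta & (\zeta-\zeta_0)(\zeta-\bar\zeta_0)
\end{array}
$$
The first row is the Sym formula and the second is the projection of \cite{BIK}. The \emph{Sym points} are $\zeta=1$ in the first row, $\zeta=1,\mu^2$ in the second, and $\zeta=\zeta_0$ in the third.

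Differentiation shows that, in the moving frame, $f_u$ and $f_v$ are non-zero constant multiples of $e_1$ and $\xi$, and that
$$
n_u=\rho Jf_u,\qquad n_v=-\rho Jf_v,
$$
where $J$ is a rotation by a right angle in the plane normal to $n$. Hence $(f,n)$ is a Legendrian immersion, which means that $f$ is a front. The map $f$ is regular exactly where $\sin\phi\neq0$, and there its curvature is $K=\bar K-\rho^2$. Up to a homothety of $\EE^3$, every $K<\bar K$ with $K\neq0$ occurs. We fix one choice of $\mu$ or $\lambda_0$ for the given $K$.

\begin{definition}
A \emph{$K$-front} is a map $f$ as above, followed by an orientation preserving isometry. It is \emph{closed} if it is defined on $\R^2$ and $(f,n)$ is invariant under a lattice.
\end{definition}

In suitable asymptotic coordinates, the Gauss--Codazzi equations of any surface of constant curvature $K<\bar K$, $K\neq0$, reduce to the sine-Gordon equation \cite{Spivak,BIK}. So every such surface is locally a $K$-front.

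\section{Frames of finite type}\label{sc:finite}

\subsection{Polynomial Killing fields}
For odd $d\geq3$, let $\cX_d$ be the set of Laurent polynomials $X=\sum_{|k|\leq d}X_k\lambda^k$ with
$$
X_k\in\mathfrak k\ \ (k\text{ even}),\qquad X_k\in\mathfrak p\ \ (k\text{ odd}),\qquad X_d=e_1,\qquad X_{-d}\neq0 .
$$
Write $X=x_1e_1+x_2e_2+x_3e_3$ and
$$
x_1+ix_2=\lambda^{-d}w(\zeta),\qquad x_3=\lambda^{1-d}h(\zeta).
$$
Then $X$ corresponds to a monic complex polynomial $w$ of degree $d$ with $w(0)\neq0$, together with a real polynomial $h$ of degree less than $d$. Its \emph{spectral polynomial} is
$$
a_X(\zeta)=\lambda^{2d}\langle X,X\rangle=w\bar w+\zeta h^2,
$$
where $\bar w$ has the conjugate coefficients. We call $X$ \emph{positive} if neither $w$ nor $a_X$ has a real zero.

Consider the Lax equations
\begin{equation}\label{eq:lax}
X_u=[X,U],\quad X_v=[X,V],\qquad
U=\tfrac12(\lambda e_1+X_{d-1}),\quad V=\frac{X_{-d}}{2\lambda|X_{-d}|}.
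\end{equation}
Both vector fields are tangent to $\cX_d$. They preserve $a_X$, whose level sets are compact, so they are complete. They give $(X_{-d})_u=\frac12[X_{-d},X_{d-1}]$ and $(X_{d-1})_v=[e_1,X_{-d}]/(2|X_{-d}|)$. Hence $V_u-U_v+[U,V]=0$, and the two flows commute.

Define $\phi$ modulo $2\pi$ by $X_{-d}=-|X_{-d}|\xi$. Then $X_{d-1}=-\phi_ue_3$, so $U$ and $V$ have the form \eqref{eq:UV}. Thus each initial value $X\in\cX_d$ gives a real analytic solution $\phi^X$ on $\R^2$, depending continuously on $X$. Its frame satisfies $X(u,v)=F^{-1}X(0,0)F$.

If $E$ is a real monic quadratic polynomial with $E(0)>0$, then $\zeta^{-1}E(\zeta)X$ belongs to $\cX_{d+2}$ and has the same $U$ and $V$. So it gives the same solution. It corresponds to $(Ew,Eh)$, and its spectral polynomial is $E^2a_X$.

\subsection{A transform of the Goursat data}
For a function $A(u,t)$, let $A*A$ denote $\int_0^tA(u,\tau)A(u,t-\tau)\,\dd\tau$. On the triangle $T=\{u,t\geq0,\ u+t\leq L\}$ consider
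\begin{equation}\label{eq:A}
A_u=A_t-A(u,0)\,A*A .
\end{equation}

\begin{lemma}\label{lem:A}
For each smooth real $q$ on $[0,L]$ there is a smooth real solution $A$ with $2A(u,0)=q(u)$. If $A_j$ are smooth solutions and $A_j(0,\cdot)\to A(0,\cdot)$ in $C^\infty[0,L]$, then $2A_j(\cdot,0)\to q$ in $C^\infty[0,L]$.
\end{lemma}

\begin{proof}
Extend $q$ to $\R$ with compact support. We solve
$$
A(u,t)=\tfrac12q(u+t)+\tfrac12\int_0^t(q\,A*A)(u+t-\tau,\tau)\,\dd\tau
$$
on $\R\times[0,L]$. In the norm $\sum_{j\leq k}\sup e^{-Nt}|\partial_u^jA|$, the integral is a quadratic map of size $O(1/N)$. For large $N$ the contraction principle gives a unique solution. It is smooth in $u$ and satisfies \eqref{eq:A}, so it is smooth in $t$ as well.

The nonlinear term of \eqref{eq:A} is locally Lipschitz on $C^k[0,l]$, uniformly for $l\leq L$. Integrate \eqref{eq:A} along the lines $u+t=\mathrm{const}$. Gronwall's inequality gives $A_j(u,\cdot)\to A(u,\cdot)$ in $C^k[0,L-u]$, uniformly in $u$. Finally, \eqref{eq:A} expresses $\partial_u^kA(u,0)$ as a polynomial in the $\partial_t^lA(u,0)$ with $l\leq k$.
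\end{proof}

Now let $X$ solve \eqref{eq:lax}, and put $q=\phi^X_u$ and $s=i\lambda$. Along $v=0$ we have
$$
x_1'=-qx_2,\qquad x_2'=\lambda x_3+qx_1,\qquad x_3'=-\lambda x_2 .
$$
Near $\lambda=\infty$ let $r=\langle X,X\rangle^{1/2}$, with $r\sim\lambda^d$, and set
\begin{equation}\label{eq:m}
m=-\frac{x_2-ix_3}{r+x_1}=\sum_{k\geq0}m_k(u)s^{-k-1}.
\end{equation}
The three equations give $m'=sm-\frac12q(1+m^2)$. Comparing coefficients, we see that the Borel transform $A=\sum m_kt^k/k!$, which is entire in $t$, solves \eqref{eq:A} with $2A(u,0)=q$.

The $v$-direction is similar. Gauge by $\exp(\phi e_3/2)$ and put $\tilde\lambda=-1/\lambda$. Then $V$ becomes $\frac12(\tilde\lambda e_1-\tilde qe_3)$ with $\tilde q=-\phi_v$, and the leading term of $X$ in $\tilde\lambda$ becomes $|X_{-d}|\tilde\lambda^de_1$. So the same statements hold along $u=0$.

\subsection{Approximation by frames of finite type}

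\begin{proposition}\label{prop:finite}
Every smooth solution $\phi$ on $[0,L]^2$ is a $C^\infty$ limit of solutions $\phi^X$ with $X$ positive.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:A} to $q=\phi_u(\cdot,0)$, and approximate $A(0,\cdot)$ by a real polynomial. This polynomial is the Borel transform of a real polynomial $m$ in $1/s$ without constant term. With $m^*(s)=m(-s)$, put
$$
Y_+(\lambda)=(1-mm^*)e_1-(m+m^*)e_2-i(m-m^*)e_3 .
$$
This is a polynomial in $1/\lambda$ with coefficients in $\mathfrak{su}(2)$ and value $e_1$ at $\infty$. Its $\mathfrak p$-part is even and its $\mathfrak k$-part is odd. Formula \eqref{eq:m}, applied to $Y_+$, returns $m$. Construct $Y_-$ in the same way from $-\phi_v(0,\cdot)$.

Put $\phi_0=\phi(0,0)$, and choose $\beta$ with $\sin\beta\neq0$ and $\sin(\beta-\phi_0)\neq0$. For large odd $d$ and $C>0$, define $X\in\cX_d$ by
$$
X=\lambda^dY_+(\lambda)-\lambda^{-d}\Ad_{\exp(\phi_0e_3/2)}Y_-(-1/\lambda)+C\lambda(\cos\beta\,e_1+\sin\beta\,e_2).
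$$
Then
$$
w=\zeta^dw_+(1/\zeta)+w_-(\zeta)+Ce^{i\beta}\zeta^{(d+1)/2},\qquad
h=\zeta^{d-1}h_+(1/\zeta)+h_-(\zeta).
$$
The polynomials $w_\pm$, $h_\pm$ do not depend on $d$, and $w_+(0)=1$, $w_-(0)=-e^{i\phi_0}$.

For real $\zeta$, the quantity $\im(e^{-i\beta}w)$ does not involve $C$. So there is $R\geq2$, independent of $C$ and of large $d$, such that
$$
|\im(e^{-i\beta}w)|>|\zeta|^{1/2}|h|\qquad\text{if }|\zeta|\geq R\text{ or }|\zeta|\leq1/R .
$$
For $1/R\leq|\zeta|\leq R$, the first two terms of $w$ and the function $|\zeta|^{1/2}h$ are $O(1+|\zeta|^d)$, hence $O(R^{(d+1)/2}|\zeta|^{(d+1)/2})$. Take $C=R^d$. For large $d$ we get $|w|^2>|\zeta|h^2$ on all of $\R$, so $X$ is positive.

As $d\to\infty$, we have $\lambda^{-d}X\to Y_+$ uniformly on $|\lambda|\geq R^2$. Hence the function \eqref{eq:m} of $X$ converges to $m$ near $\infty$, and its Borel transform converges locally uniformly. The corresponding statement holds on $|\lambda|\leq R^{-2}$. Also $\phi^X(0,0)=\phi_0$. By Lemma \ref{lem:A}, the Goursat data of $\phi^X$ can be made as close to those of $\phi$ as we wish.
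\end{proof}

\subsection{Prescribing the spectral polynomial}

\begin{lemma}\label{lem:lift}
Let $X\in\cX_d$ be positive, and let $E$ be $1$ or $(\zeta-1)^2$. Let $a_k$ be monic real polynomials of degree $2d+2\deg E$, positive on $\R$, which converge to $E^2a_X$. Then, for large $k$, there are $X_k\in\cX_{d+\deg E}$ with spectral polynomials $a_k$ such that $\phi^{X_k}\to\phi^X$ in $C^\infty$ on compact sets.
\end{lemma}

\begin{proof}
It suffices to find $(w_k,h_k)\to(Ew,Eh)$ with $a_k=w_k\bar w_k+\zeta h_k^2$. Factor $a_k=\hat a_kE_k\bar E_k$, where $\hat a_k\to a_X$ is real and $E_k\to E$ is monic and complex. Put $h_k=h\re E_k$. On the real line,
$$
a_k-\zeta h_k^2=(\hat a_k-\zeta h^2)|E_k|^2+\zeta h^2(\im E_k)^2 .
$$
The polynomial $\hat a_k-\zeta h^2$ is monic and tends to $|w|^2$, so it is positive for large $k$. Thus the right hand side is non-negative for $\zeta\geq0$. For $\zeta\leq0$, its first term is at least a fixed multiple of $(1+|\zeta|)^{2d+2\deg E}$. Its second term has lower degree, with coefficients tending to zero.

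So $a_k-\zeta h_k^2\geq0$ on $\R$. The roots of this polynomial form conjugate pairs and converge to the roots of $(Ew)(E\bar w)$. Choosing one root from each pair suitably, we obtain $w_k\to Ew$.
\end{proof}

\section{The closing conditions}\label{sc:closing}

\subsection{Differentials with real periods}
Let $\cA_g$ be the set of monic real polynomials of degree $2g$ whose roots are simple and non-real. It is a connected real analytic manifold of dimension $2g$, dense among the monic polynomials of that degree which are positive on $\R$. For $a\in\cA_g$, the \emph{spectral curve} is the compact Riemann surface of genus $g$ given by
$$
\Sigma_a:\ y^2=\zeta a(\zeta).
$$
It has the involutions $\sigma(\zeta,y)=(\zeta,-y)$ and $\tau(\zeta,y)=(\bar\zeta,\bar y)$. For a real polynomial $b$ of degree at most $g+1$, put
$$
\Theta_b=\frac{b(\zeta)\,\dd\zeta}{\zeta y}.
$$
This differential is odd under $\sigma$. It has at most double poles over $0$ and $\infty$, and no residues. Let $\cB(a)$ be the space of those $b$ for which all periods of $\Theta_b$ are real.

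Join each root of $a$ to its conjugate by a symmetric cut that crosses the real axis once, at a positive point, the $g$ cuts being disjoint. Let $\gamma_j$ be the cycles around the cuts, and complete them to a canonical basis $\gamma_j,\gamma_j'$.

\begin{lemma}\label{lem:B}
The polynomial $b$ lies in $\cB(a)$ if and only if $\oint_{\gamma_j}\Theta_b=0$ for all $j$. The map $b\mapsto(b(0),b_{g+1})$, where $b_{g+1}$ is the coefficient of $\zeta^{g+1}$, is an isomorphism $\cB(a)\to\R^2$. The space $\cB(a)$ depends real analytically on $a$.
\end{lemma}

\begin{proof}
We have $\tau^*\Theta_b=\overline{\Theta_b}$ and $\tau\gamma_j=-\gamma_j$, so the $\gamma_j$-periods are imaginary. Since $\tau$ reverses intersection numbers, $\tau\gamma_j'-\gamma_j'$ is a combination of the $\gamma_l$. So if the $\gamma_l$-periods vanish, the $\gamma_j'$-periods are real. The polynomials with $b(0)=b_{g+1}=0$ form a real $g$-dimensional space of holomorphic differentials. The $\gamma_j$-periods map it injectively, hence bijectively, to $(i\R)^g$. The remaining assertions follow.
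\end{proof}

For $b\in\cB(a)$, the function
$$
I_b(P)=\tfrac12\im\int_{\sigma P}^P\Theta_b
$$
is single valued and odd under $\sigma$, and $\dd I_b=\im\Theta_b$. It vanishes over the roots of $a$. It also vanishes over $\zeta>0$, because $I_b\circ\tau=-I_b$. For $g\geq1$, fix a root $e$ of $a$ and put $p_b(P)=\int_e^P\Theta_b$. Then $\im p_b=I_b$.

In the case of $\HHH^3$, and when $a(\zeta_0)\neq0$, we choose a point $P_0$ over $\zeta_0$ and define a linear form on $\cB(a)$ by
$$
\Psi_a(b)=I_b(P_0).
$$
The other choice of $P_0$ changes its sign.

\subsection{Periods of the frame}

\begin{definition}
A polynomial $a\in\cA_g$, coprime to $D$, is \emph{closing} if $\cB(a)$ has a basis whose two elements $b$ satisfy the following conditions.
\begin{enumerate}
\item All periods of $\Theta_b$ lie in $2\pi\Z$.
\item $p_b\in2\pi\Z$ over the Sym points.
\item In the case of $\EE^3$, also $b(1)=0$.
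\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:period}
If $X\in\cX_d$ and $a_X$ is closing, then the $K$-front of $\phi^X$ is closed.
\end{lemma}

\begin{proof}
Write $X^0$ for the initial value and $r_0=|X_{-d}|=a_X(0)^{1/2}$. Here $g=d$. Let $b$ be one of the two basis elements, and write $p=p_b$. By (1), $p$ is defined modulo $2\pi$ and is odd under $\sigma$. So $\cos p$ and $(\sin p)/y$ are holomorphic functions of $\zeta\in\C^*$. Since $(\lambda^{d+1}X^0)^2=-y^2$, the loop
$$
M(\lambda)=\cos p+\frac{\sin p}{y}\lambda^{d+1}X^0=\exp\Big(\frac py\lambda^{d+1}X^0\Big)
$$
is holomorphic on $\C^*$ with values in $SL(2,\C)$.

Put $\omega=(\omega_1,\omega_2)=(4b_{d+1},-4b(0)/r_0)$. Use $\lambda$ as a coordinate on $\Sigma_{a_X}$, with $y\sim\lambda^{2d+1}$ near $\infty$ and $y\sim r_0\lambda$ near $0$. Then
$$
p=\tfrac12\omega_1\lambda+p_\infty+O(\lambda^{-1}),\qquad p=\tfrac12\omega_2\lambda^{-1}+p_0+O(\lambda)
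$$
respectively, and $p_\infty,p_0\in\pi\Z$ by oddness. Therefore $M^{-1}\exp(\frac12\omega_1\lambda^{1-d}X^0)$ is holomorphic at $\infty$, with value $\pm1$. Likewise $M^{-1}\exp(\frac1{2r_0}\omega_2\lambda^{d-1}X^0)$ is holomorphic at $0$.

On the other hand, $\exp(-\frac12u\lambda^{1-d}X^0)F$ has the Maurer--Cartan form
$$
(U-\tfrac12\lambda^{1-d}X)\,\dd u+V\dd v,
$$
which vanishes at $\lambda=\infty$. So this loop is holomorphic at $\infty$, with value $1$. In the same way $\exp(-\frac1{2r_0}v\lambda^{d-1}X^0)F$ is holomorphic at $0$. By Liouville's theorem $F(\omega)=\pm M$.

As $M$ commutes with $X^0$, we get $X(\omega)=X^0$, and hence $F(\cdot+\omega)=\pm MF$. By (2), $M=1$ at the values of $\lambda$ used in the projection. In the case of $\EE^3$, (3) gives $\partial_\lambda M=0$ at $\lambda=1$ too. So $f$ and $n$ have the period $\omega$. The two basis elements give independent periods, by Lemma \ref{lem:B}.
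\end{proof}

\subsection{The period map}

\begin{definition}
A polynomial $a\in\cA_g$, coprime to $D$, is \emph{balanced} if the greatest common divisor of $\cB(a)$ is $\zeta-\zeta_*$ with $\zeta_*>0$, and if moreover $\zeta_*=1$ in the case of $\EE^3$ and $\Psi_a=0$ in the case of $\HHH^3$.
\end{definition}

\begin{proposition}\label{prop:balanced}
Every balanced polynomial in $\cA_g$ is a limit of closing polynomials in $\cA_g$.
\end{proposition}

\begin{proof}
For $a$ near the given polynomial, choose cycles and paths continuously. Define a linear map $\Pi_a:\cB(a)\to\R^{g+2}$ by the $g$ periods over the $\gamma_j'$, followed by
$$
\big(p_b(1),\ \tfrac{\dd p_b}{\dd\zeta}(1)\big),\qquad
\big(p_b(1),\ p_b(\mu^2)\big),\qquad
\big(\re p_b(P_0),\ \im p_b(P_0)\big)
$$
in the cases of $\EE^3$, $\SSS^3$ and $\HHH^3$ respectively. The triples $(a,b_1,b_2)$, where $b_1,b_2$ is a basis of $\cB(a)$, form a manifold of dimension $2g+4$. We claim that
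$$
(a,b_1,b_2)\longmapsto(\Pi_ab_1,\Pi_ab_2)\in\R^{2g+4}
$$
is a local diffeomorphism at the balanced polynomial.

Let $(\dot a,\dot b_1,\dot b_2)$ be in the kernel of the derivative. The derivative of $\Theta_{b_j}$ at fixed $\zeta$ is
$$
\Big(\dot b_j-\frac{b_j\dot a}{2a}\Big)\frac{\dd\zeta}{\zeta y}.
$$
It is odd, has at most double poles at the branch points, and has no periods or residues. So it equals $\dd(c_j/y)$ for a real polynomial $c_j$ of degree at most $g+1$. Explicitly,
\begin{equation}\label{eq:whitham}
2a\dot b_j-b_j\dot a=2\zeta ac_j'-c_j(a+\zeta a').
\end{equation}
The derivative of $p_{b_j}$ is $c_j/y$. The last two components of $\Pi_a$ therefore show that $c_j=D\tilde c_j$, with $\deg\tilde c_j\leq g-1$.

At a root $e$ of $a$, equation \eqref{eq:whitham} reads
\begin{equation}\label{eq:root}
b_j(e)\dot a(e)=e\,a'(e)\,c_j(e).
\end{equation}
Hence $\tilde c_1b_2-\tilde c_2b_1$ vanishes at all $2g$ roots of $a$. Its degree is at most $2g$, and it also vanishes at $\zeta_*$. So it is zero.

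The polynomials $b_j/(\zeta-\zeta_*)$ are coprime, and one of them has degree $g$. This forces $\tilde c_1=\tilde c_2=0$. As $b_1$ and $b_2$ do not both vanish at any $e$, equation \eqref{eq:root} gives $\dot a(e)=0$ for all $e$. Thus $\dot a=0$, and then $\dot b_j=0$ by \eqref{eq:whitham}. This proves the claim.

In the cases of $\EE^3$ and $\HHH^3$, the last component of $\Pi_a$ vanishes at a balanced polynomial. So there are triples arbitrarily near the given one for which all components of $\Pi_ab_j$ lie in $\pi\mathbb Q$, the last being zero in these two cases. Multiplying $b_1$ and $b_2$ by a suitable integer shows that $a$ is closing.
\end{proof}

\section{Limiting cases of the spectral curve}\label{sc:limit}

\subsection{Small cuts near the positive axis}
We say that $a\in\cA_g$ is \emph{coprime} if the elements of $\cB(a)$ have no common zero. It is \emph{regular at $\zeta_1>0$} if no non-zero element of $\cB(a)$ has a multiple zero at $\zeta_1$. In that case put $x=\zeta-\zeta_1$. Then $\cB(a)$ has a unique basis of the form $b_j=x^{j-1}+O(x^2)$, $j=1,2$.

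We use two model polynomials $\chi\in\cA_k$, with $k=1$ and $k=2$. For each of them, let $\beta_j=s^{k+j-1}+(\text{terms of degree}<k)$, $j=1,2$, be the real polynomials for which $\beta_j\,\dd s/\sqrt\chi$ has zero periods around the $k$ symmetric cuts.

For $k=1$ we take
$$
\chi=s^2+1,\qquad\beta_1=s,\qquad\beta_2=s^2+\tfrac12 .
$$
For $k=2$ we take the figure-eight family, with $0<\theta<\pi/2$:
\begin{equation}\label{eq:eight}
\chi=s^4-2s^2\cos2\theta+1,\qquad\beta_1=s^2-N(\theta),\qquad\beta_2=s^3-s\cos2\theta .
\end{equation}
Here $\beta_2\,\dd s/\sqrt\chi$ is exact. Integration along the cuts $s=\pm e^{it}$, $|t|\leq\theta$, shows that $N(\theta)$ is the mean of $\cos2t$ on $(-\theta,\theta)$ for the weight $(\cos2t-\cos2\theta)^{-1/2}$.

In both cases, a polynomial $\beta$ of degree less than $k$ is zero if the $k$ periods of $\beta\,\dd s/\sqrt\chi$ vanish. Indeed, their sum is a multiple of the residue at infinity, which settles $k=1$. For $k=2$ it shows that $\beta$ is constant, and the weight above has non-zero integral.

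\begin{lemma}\label{lem:cluster}
Let $a\in\cA_g$ be regular at $\zeta_1$, and put
$$
a_\eps(\zeta)=a(\zeta)\,\eps^{2k}\chi(x/\eps)\in\cA_{g+k}.
$$
For small $\eps>0$ there is a basis $b_1^\eps,b_2^\eps$ of $\cB(a_\eps)$, continuous in $a$, $\chi$ and $\eps$, such that as $\eps\to0$
$$
b_j^\eps\to x^kb_j,\qquad\eps^{1-k-j}\,b_j^\eps(\zeta_1+\eps s)\to\beta_j(s).
$$
The convergence is locally uniform in $a$ and $\chi$. If $a$ is coprime, then any common zeros of $\cB(a_\eps)$ have the form $\zeta_1+\eps s$, where $s$ is bounded and accumulates only at common zeros of $\beta_1$ and $\beta_2$.
\end{lemma}

\begin{proof}
Choose the cuts of $a$ to avoid $\zeta_1$. We look for
$$
b_j^\eps=\sum_{l<k}t_l\,\eps^{k+j-1-l}x^l+x^k\big(x^{j-1}+x^2T(x)\big),\qquad\deg T\leq g-1 .
$$
By Lemma \ref{lem:B} we must impose $g+k$ linear equations on the $g+k$ unknowns $(t_l,T)$. Divide the $k$ equations for the small cuts by $\eps^j$. The coefficients of the system then extend continuously to $\eps=0$, where it splits into two parts. The first says that $s^{k+j-1}+\sum t_ls^l$ has zero periods for $\chi$. The second says that $x^{j-1}+x^2T\in\cB(a)$. Each part has a unique solution. So the system is uniquely solvable for small $\eps$, and the solution is continuous up to $\eps=0$.

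Suppose that $a$ is coprime. Some element of $x^k\cB(a)$ has degree $g+k+1$, so the common zeros stay bounded, and they can accumulate only at $\zeta_1$. The polynomial $b_1^\eps$ has exactly $k$ zeros near $\zeta_1$. After rescaling, these tend to the $k$ zeros of $\beta_1$. The last assertion follows.
\end{proof}

Away from $\zeta_1$, the differentials of $b_j^\eps$ converge to those of $b_j$. The path defining $\Psi$ can be taken to avoid $\zeta_1$. Hence
\begin{equation}\label{eq:psi}
\Psi_{a_\eps}(b_j^\eps)\to\Psi_a(b_j).
\end{equation}

\subsection{Generic curves}
We call $a\in\cA_g$ \emph{generic} if it is coprime and regular at $1$. In the case of $\HHH^3$ we also require that $a(\zeta_0)\neq0$ and that, for a basis $b_1,b_2$ of $\cB(a)$,
\begin{equation}\label{eq:gen}
\Psi_a(b_1)\,b_2(\zeta_0)-\Psi_a(b_2)\,b_1(\zeta_0)\neq0 .
\end{equation}

\begin{lemma}\label{lem:generic}
The generic polynomials are dense in $\cA_g$.
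\end{lemma}

\begin{proof}
Each condition is locally the non-vanishing of a real analytic function, and the set of $a\in\cA_g$ with $a(\zeta_0)\neq0$ is connected. So one example for each $g$ suffices.

For $g=0$ we have $a=1$ and $\cB(a)=\operatorname{span}(1,\zeta)$. The primitives of $\Theta_1$ and $\Theta_\zeta$ are $-2/\lambda$ and $2\lambda$, so $\Psi_a(1)=\Psi_a(\zeta)=2\sin\delta$. All the conditions hold.

A polynomial $a$ is regular at all but finitely many points, since the Wronskian of a basis of $\cB(a)$ is not zero. Given a generic $a$, apply Lemma \ref{lem:cluster} with $k=1$ at a regular point $\zeta_1\neq1$. Since $s$ and $s^2+\frac12$ have no common zero, $a_\eps$ is coprime. Regularity at $1$ persists, and so does \eqref{eq:gen}, by \eqref{eq:psi}.
\end{proof}

\subsection{A thin neck at the Sym point}
This subsection concerns $\HHH^3$ only. Let $a\in\cA_g$ be generic. For $z\in[-1,1]$ and $\vartheta\in\R$, put
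$$
\zeta_c=\zeta_0+i\eps ze^{i\vartheta},\qquad
R(\zeta)=(\zeta-\zeta_c)^2-\eps^2e^{2i\vartheta},\qquad
a^\eps=aR\bar R .
$$
For small $\eps>0$ we have $a^\eps\in\cA_{g+2}$ and $a^\eps(\zeta_0)\neq0$. Also $a^\eps\to D^2a$ as $\eps\to0$.

\begin{lemma}\label{lem:neck}
There is an interval $[\vartheta_1,\vartheta_2]$ with the following property. For every small $\eps$, and all $(z,\vartheta)\in[-1,1]\times[\vartheta_1,\vartheta_2]$, the polynomial $a^\eps$ is coprime and regular at $1$. Moreover, one can choose $P_0$ and a basis $b_1,b_2$ of $\cB(a^\eps)$ continuously in $(z,\vartheta)$ so that $\Psi_{a^\eps}(b_1)$ has opposite signs on the sides $z=\pm1$, and $\Psi_{a^\eps}(b_2)$ has opposite signs on the sides $\vartheta=\vartheta_1,\vartheta_2$.
\end{lemma}

\begin{proof}
On a fixed small disc about $\zeta_0$, choose a branch $y$ of $\sqrt{\zeta a}$ and the branch of $\sqrt{\bar R}$ near $\zeta-\bar\zeta_0$. For $b\in\cB(a^\eps)$ we have $\Theta_b=G\,\dd\zeta/\sqrt R$ there, where $G=b/(\zeta y\sqrt{\bar R})$ is holomorphic. With $x=\zeta-\zeta_c$, we can write uniquely
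\begin{equation}\label{eq:G}
G=k+xH+RH',\qquad\text{that is,}\qquad\Theta_b=k\frac{\dd\zeta}{\sqrt R}+\dd(H\sqrt R),
\end{equation}
with $k$ constant and $H$ holomorphic. Indeed, in Taylor coefficients this reads
$$
G_0=k-\eps^2e^{2i\vartheta}H_1,\qquad G_{n+1}=(n+1)H_n-\eps^2e^{2i\vartheta}(n+2)H_{n+2}.
$$
For the unknowns $k$ and $(n+1)H_n$, in the $\ell^1$ norm belonging to a smaller disc, this is a perturbation of size $O(\eps^2)$ of an isomorphism. So $k$ and $H$ are bounded in terms of $G$, uniformly in $\eps$, and they converge when $G$ does.

The period around the two roots of $R$ is $\pm2\pi ik$. It is real, so $k=i\kappa$ with $\kappa=\kappa(b)$ real. Put $s=x/(\eps e^{i\vartheta})$, so that $\sqrt R=\eps e^{i\vartheta}\sqrt{s^2-1}$. Since $I_b$ vanishes at $s=1$,
\begin{equation}\label{eq:I}
I_b=\kappa\log\big|s+\sqrt{s^2-1}\big|+\im(H\sqrt R).
\end{equation}

Consider a sequence $\eps\to0$, with any values of $(z,\vartheta)$, and elements $b\in\cB(a^\eps)$ converging to a polynomial $b^*$. Away from $\zeta_0$ and $\bar\zeta_0$, the differentials converge to $b^*\dd\zeta/(\zeta yD)$ on $\Sigma_a$. The functions $I_b$ converge there too, since the two sheets can be joined by a path around $\zeta=0$. By \eqref{eq:I}, $\kappa\log(1/\eps)$ stays bounded. Hence $\kappa\to0$ and $b^*(\zeta_0)=0$. So $b^*=Db^0$, and $b^0\in\cB(a)$ because real periods remain real in the limit. Passing to the limit in \eqref{eq:I} and \eqref{eq:G} gives
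$$
\kappa\log(1/\eps)\to\Psi_a(b^0),\qquad H(\zeta_0)\to\frac{b^0(\zeta_0)}{\zeta_0\,y(\zeta_0)} .
$$
Thus $\cB(a^\eps)\to D\cdot\cB(a)$, uniformly in $(z,\vartheta)$. In particular $a^\eps$ is regular at $1$.

By \eqref{eq:gen}, $\cB(a)$ has a basis $b_1^0,b_2^0$ with $\Psi_a(b_1^0)=1$, $\Psi_a(b_2^0)=0$ and $b_2^0(\zeta_0)\neq0$. So we can choose $b_j\to Db_j^0$, continuously in $(z,\vartheta)$, with
$$
\kappa(b_1)=1/\log(1/\eps),\qquad\kappa(b_2)=0 .
$$
For $b_2$, the value $H(\zeta_0)$ tends to a number $H_*\neq0$.

The point $\zeta_0$ corresponds to $s=-iz$. Let $P_0$ be the point over it with $\sqrt{s^2-1}=i\sqrt{1+z^2}$. Then \eqref{eq:I} gives
\begin{align*}
\Psi_{a^\eps}(b_1)&=-\frac{\operatorname{arsinh}z}{\log(1/\eps)}+O(\eps),\\
\Psi_{a^\eps}(b_2)&=\eps\sqrt{1+z^2}\,\big(\re(e^{i\vartheta}H_*)+o(1)\big).
\end{align*}
Choose $\vartheta_1<\vartheta_2$ at which $\re(e^{i\vartheta}H_*)$ has opposite signs. This proves the assertion about signs.

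Finally, as $a$ is coprime, common zeros of $b_1$ and $b_2$ could accumulate only at $\zeta_0$ and $\bar\zeta_0$. By symmetry it is enough to consider $\zeta_0$. By \eqref{eq:G} and $H_*\neq0$, a zero of $b_2$ near $\zeta_0$ has $x=O(\eps^2)$. At such a point the function $G$ of $b_1$ equals $i/\log(1/\eps)+O(\eps^2)$, which is not zero.
\end{proof}

\subsection{Balanced curves}

\begin{proposition}\label{prop:exist}
Let $a\in\cA_g$ be generic. In the cases of $\EE^3$ and $\SSS^3$, the polynomial $(\zeta-1)^4a$ is a limit of balanced polynomials in $\cA_{g+2}$. In the case of $\HHH^3$, the polynomial $(\zeta-1)^4D^2a$ is a limit of balanced polynomials in $\cA_{g+4}$.
\end{proposition}

\begin{proof}
We use the model \eqref{eq:eight}. From its description as a mean, $N(\theta)>\cos2\theta$, and in particular $N(\pi/4)>0$. As $\theta\to\pi/2$, the weight concentrates at $t=\pm\pi/2$, so $N(\theta)\to-1$. Choose $\pi/4<\theta_1<\theta_2<\pi/2$ with
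$$
N(\theta_1)>0>N(\theta_2).
$$
For $\theta\in[\theta_1,\theta_2]$, the polynomial $\beta_2$ has a simple zero at $s=0$. At its other two zeros, $\beta_1=\cos2\theta-N(\theta)\neq0$.

Apply Lemma \ref{lem:cluster} at $\zeta_1=1$. For small $\eps$, the polynomial $b_2^\eps$ has a simple real zero $\zeta_*=1+o(\eps)$, which is continuous in $\theta$. It is the only possible common zero of $\cB(a_\eps)$. Moreover
\begin{equation}\label{eq:sign}
\eps^{-2}b_1^\eps(\zeta_*)=-N(\theta)+o(1).
\end{equation}
So $b_1^\eps(\zeta_*)=0$ for some $\theta$, and then the greatest common divisor of $\cB(a_\eps)$ is exactly $\zeta-\zeta_*$. This settles the case of $\SSS^3$.

For $\EE^3$, replace $a_\eps(\zeta)$ by the monic multiple of $a_\eps(\zeta_*\zeta)$. The space $\cB$ changes by the same substitution, so the common zero moves to $1$. The limit as $\eps\to0$ is unchanged.

For $\HHH^3$, fix a small $\eps'$ and take the compact family $a^{\eps'}$ of Lemma \ref{lem:neck}, with parameters $(z,\vartheta)$. Apply the construction above to each member, with $\eps$ much smaller than $\eps'$. Transfer the basis of Lemma \ref{lem:neck} to the new curve by the isomorphism $b_j\mapsto b_j^\eps$ of Lemma \ref{lem:cluster}. The two values of $\Psi$ on this basis, and the left hand side of \eqref{eq:sign}, are three continuous functions on the box
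$$
(z,\vartheta,\theta)\in[-1,1]\times[\vartheta_1,\vartheta_2]\times[\theta_1,\theta_2].
$$
By \eqref{eq:psi} and \eqref{eq:sign}, each has opposite signs on the corresponding pair of faces. By the Poincar\'e--Miranda theorem they have a common zero, and the polynomial there is balanced. Now let $\eps'$ and $\eps$ tend to zero.
\end{proof}

\section{Closed fronts}\label{sc:proof}

\subsection{Proof of Theorem \ref{thm:main}}
After a translation, an isometry and an extension of the Goursat data, we may assume that $\Omega=[0,L]^2$ and that $f$ is the projection of the frame of a solution $\phi$. Since $f$ depends continuously on $\phi$, it suffices to approximate $\phi$ by solutions $\phi^X$ with $a_X$ closing. Their fronts are real analytic, and closed by Lemma \ref{lem:period}.

By Proposition \ref{prop:finite} we may assume that $\phi=\phi^X$ with $X$ positive. By Lemma \ref{lem:generic}, and Lemma \ref{lem:lift} with $E=1$, we may assume in addition that $a_X$ is generic. Here we use that positivity is an open condition.

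Put $X'=X$ in the cases of $\EE^3$ and $\SSS^3$, and $X'=\zeta^{-1}DX$ in the case of $\HHH^3$. Then $X'$ is positive and $\phi^{X'}=\phi$. By Propositions \ref{prop:exist} and \ref{prop:balanced}, there are closing polynomials $a_k$ converging to $(\zeta-1)^4a_{X'}$. Lemma \ref{lem:lift}, with $E=(\zeta-1)^2$, gives $X_k$ with spectral polynomials $a_k$ and $\phi^{X_k}\to\phi$. \qed

\begin{remark}
In $\SSS^3$ the closing conditions depend only on $\mu^2$. So the correspondence $\mu\mapsto-\mu$ of \cite{BIK}, which exchanges the ranges $K<0$ and $0<K<1$, takes the tori constructed here to tori.
\end{remark}

\subsection{Consequences}

\begin{corollary}\label{cor:discs}
For every $r>0$ there is a closed real analytic front of curvature $-1$ in $\EE^3$ whose regular part contains an isometrically immersed hyperbolic disc of radius $r$.
\end{corollary}

\begin{proof}
For $\phi=4\arctan e^{u+v}$, the half-plane $u+v<0$ with the induced metric is a horodisc. Choose a hyperbolic disc of radius $r+1$ in it, and apply Theorem \ref{thm:main} to a rectangle containing its closure. On this disc the metrics of the $f_k$ have curvature $-1$ and converge smoothly. So their developing maps, suitably normalized, converge to the inclusion.
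\end{proof}

\begin{corollary}\label{cor:several}
Let $f^1,\dots,f^l$ be $K$-fronts in $M^3$, defined on closed rectangles. Then there is a single closed real analytic $K$-front which, on suitable translates of these rectangles, is as close to $f^1,\dots,f^l$ in $C^\infty$ as we wish.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main} it suffices to find one $K$-front on $\R^2$ with this property. Extend the rectangles to squares and place these along the diagonal $u=v=t$. The functions $\phi$ and $q=\phi_u$ on the diagonal are free Cauchy data, and they determine the solution on each square. It remains to choose the data between the squares so that each piece is nearly in its given position.

Let $\mathcal G$ be $SU(2)\ltimes\mathfrak{su}(2)$, $SU(2)\times SU(2)$ or $SL(2,\C)$, the double cover of the group of motions. Evaluating the frame at the Sym points, to first order in the case of $\EE^3$, gives a map to $\mathcal G$. Along the diagonal,
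$$
F^{-1}F_t=\tfrac12(\lambda e_1-\lambda^{-1}\xi-qe_3).
$$
Consider the closure of the set of elements of $\mathcal G$ reached from $1$ with arbitrary data. It is a semigroup, and it does not change if we prescribe the germs of the data at both ends. Large $q$ over a short time shows that it contains $\exp\mathfrak k$. It also contains $\exp t(\lambda e_1-\lambda^{-1}\xi)$ for all unit $\xi\in\mathfrak p$ and $t\geq0$. Conjugation by $\exp(\pi e_3/2)$ gives these elements for $t\leq0$ as well.

So the closure contains a subgroup whose Lie algebra contains the values of $\mathfrak k$, $\lambda\mathfrak p$, $\lambda^{-1}\mathfrak p$, and hence of $\lambda^2\mathfrak k$. These span the Lie algebra of $\mathcal G$. Therefore the closure is all of $\mathcal G$.
\end{proof}

\begin{remark}
The argument gives no bound on the lattices, the diameters or the spectral genera of the tori. It is also confined to surfaces, and does not decide whether Hilbert's theorem extends to isometric immersions $\HHH^n\to\EE^{2n-1}$.
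\end{remark}

\end{document}
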